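\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem 1.1}
\newtheorem*{thmB}{Theorem 1.2}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}

\begin{document}

\title[Slopes of Lefschetz fibrations]
{Slopes of Lefschetz fibrations with $(-1)$-sections\\ and a half-Noether inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, for every $g\geq 3$, each rational number strictly between $2$ and $4$ is the slope of infinitely many genus-$g$ Lefschetz fibrations over $S^2$ with a $(-1)$-section and a simply-connected total space.
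In the opposite direction, we use the integrality of Donaldson invariants to prove that every nontrivial relatively minimal Lefschetz fibration over $S^2$ of genus at least $2$ has slope greater than $1$.
The conjectured optimal lower bound, which is $2$, remains open.
\end{abstract}

\maketitle

\section{Introduction}
Let $f:X\to S^2$ be a relatively minimal Lefschetz fibration of genus $g\geq 2$ with $n>0$ critical points. Put
\[
\chi_f=\chi_h(X)+g-1,\qquad K_f^2=c_1^2(X)+8(g-1),\qquad \lambda_f=K_f^2/\chi_f ,
\]
where $\chi_h=(\sigma+e)/4$ and $c_1^2=3\sigma+2e$ are formed from the signature $\sigma$ and the Euler characteristic $e$.
The number $\lambda_f$ is the \emph{slope} of $f$.
Holomorphic fibrations obey Xiao's \emph{slope inequality} $\lambda_f\geq 4-4/g$ \cite{Xi}.
Hamada, Kobayashi and Monden \cite{HKM} proved that it can fail for fibrations with a $(-1)$-section: for each $g\geq 3$ they found one with $\pi_1(X)=1$ and slope $4-4/g-1/g^2$.
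We study how badly it can fail, and prove the following two results.

\begin{thm}\label{thmA}
Let $g\geq 3$ and let $r$ be a rational number with $2<r<4$.
There are infinitely many genus-$g$ Lefschetz fibrations $X\to S^2$ of slope $r$ with a $(-1)$-section and $\pi_1(X)=1$, whose total spaces are pairwise not homotopy equivalent.
They are non-holomorphic if $r<4-4/g$.
\end{thm}

\begin{thm}\label{thmB}
Every relatively minimal Lefschetz fibration $f:X\to S^2$ of genus $g\geq 2$ with $n>0$ critical points satisfies
\[
K_f^2\geq \chi_f+1,\qquad\text{equivalently}\qquad 11\sigma(X)+7n\geq 4 .
\]
In particular, $\lambda_f>1$.
\end{thm}

Theorem~\ref{thmB} makes no assumption on sections, on the fundamental group or on the types of the singular fibers.
The two theorems together give the following.

\begin{cor}
For each $g\geq 3$, the infimum of the slopes of genus-$g$ Lefschetz fibrations over $S^2$ lies in $[1,2]$.
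So does the infimum over those with a $(-1)$-section and a simply-connected total space.
\end{cor}

The rest of this section compares these results with earlier work.

\subsection{Fibrations of small slope} \

The first Lefschetz fibrations over $S^2$ that violate the slope inequality are due to Monden \cite{Mo}.
\c{C}engel and Korkmaz \cite{CK} reached slopes arbitrarily close to $2$ in every genus $g\geq 3$.
Altun\"oz and \c{C}engel realized each rational $r\in(2,8)$ as a slope in sufficiently large genus \cite{AC1}, and obtained slopes close to $2$ with a prescribed fundamental group \cite{AC2}.
The examples of \cite{CK} are built from fiber sums, whereas a fibration with a $(-1)$-section is fiber sum indecomposable \cite{St2,Sm2} and blows down to a Lefschetz pencil.
Theorem~\ref{thmA} realizes all rational slopes in $(2,4)$ by such fibrations, in each fixed genus $g\geq 3$.
Genus $2$ has to be excluded, since the slope inequality holds there.

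\begin{rem}
Our construction starts from a commutator relation of Baykur, Korkmaz and Monden \cite{BKM}.
It was used in \cite{BV,DKP,BMV} to produce arbitrarily long positive factorizations of boundary twists, and Lemma~\ref{lem:phi} below is taken from that work.
The members of our family with $k=0$ are variants of those factorizations, so the limiting slope $2$ is already implicit there.
What we add is a second parameter $k$, which counts lantern relations and lets us prescribe the slope exactly.
\end{rem}

\subsection{Lower bounds for the slope} \

Stipsicz \cite{St1} proved that $K_f^2\geq 4g-4$.
This shows that slopes are positive, but it does not keep them away from $0$, because $\chi_f$ is unbounded in each genus.
As far as we know, Theorem~\ref{thmB} is the first lower bound by a positive constant in any genus $g\geq 3$.
It can also be written as $n<11\chi_f$, which is a topological counterpart of the nefness of the class $11\lambda-\delta$ on the moduli space of stable curves \cite{CH}.

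The proof runs as follows.
Witten's formula \cite{Wi} predicts that the canonical class enters the Donaldson series of a symplectic $4$-manifold with coefficient $\pm 2^{2+c_1^2-\chi_h}$.
We prove the corresponding statement for the leading coefficient in the direction of the fiber, for any Lefschetz fibration that has a certain fixed fiber summand.
On the other hand, the denominator of this coefficient is bounded in terms of the genus.
If $K_f^2$ were smaller than $\chi_f$, iterated fiber sums of $f$ would have unbounded denominators.

Studying the Donaldson invariants of a Lefschetz fibration through fiber sums and the gluing formula of Mu\~noz \cite{Mu} is the strategy of Sivek \cite{Si}.
Our way of comparing different fibrations is a rational version of Auroux's stable classification \cite{Au}.
The ``half-Noether'' line $c_1^2=\chi_h-3$ also occurs in the superconformal simple type condition of Mari\~no, Moore and Peradze \cite{MMP}, which Feehan and Leness \cite{FL} derive from a hypothesis on gluing $SO(3)$ monopoles.
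We use neither that hypothesis nor Witten's conjecture.

\begin{rem}
\c{C}engel and Korkmaz conjecture that $2$ is the true lower bound for the slope (see \cite{CK,AC1}).
We neither prove nor disprove this, and we do not know whether any slope lies in $(1,2]$.
They also show that the infimum is not attained.
Hence, if their conjecture holds, Theorem~\ref{thmA} realizes every slope that violates the slope inequality.
\end{rem}

\section{Preliminaries}
\subsection{Notations} \

We assume $g\geq 3$ unless stated otherwise.
Let $\Sigma_g$ be the closed oriented surface of genus $g$, and let $\Sigma_g^1\subset\Sigma_g$ be the complement of an open disk, with boundary $\delta$.
Their mapping class groups are $\Gamma_g$ and $\Gamma_g^1$.
Mapping classes are composed from right to left, and $t_c$ is the right-handed Dehn twist along $c$.
We fix a chain of curves $A_1,\ldots,A_{2g+1}$ on $\Sigma_g$ with $A_1,\ldots,A_{2g}\subset\Sigma_g^1$, and write $t_i=t_{A_i}$.

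Let $\mathcal F$ be the free group on the letters $t_c$, where $c$ runs over the isotopy classes of essential simple closed curves on $\Sigma_g$.
The elements of the kernel $\mathcal R$ of $\mathcal F\to\Gamma_g$ are called \emph{relators}.
A word is \emph{positive} if it has no negative exponents.
For a word $W$ and $\phi\in\Gamma_g$, the word $W^\phi$ is obtained by replacing each $t_c$ with $t_{\phi(c)}$.
We write $W\sim W'$ if two positive words are related by \emph{elementary transformations} $t_at_b\leftrightarrow t_{t_a(b)}t_a$.
Since $Wt_c\sim t_{W(c)}W$, we have
\begin{equation}\label{central}
URV\sim UVR\qquad\text{and}\qquad Nt_c\sim t_cN
\end{equation}
whenever $U,V$ are positive words and $R$, $t_cN$ are positive relators.

Let $\mathcal N\subset\mathcal R$ be the normal closure in $\mathcal F$ of all the words $t_at_bt_a^{-1}t_{t_a(b)}^{-1}$, and put
\[
G=\mathcal F/\mathcal N,\qquad \mathcal A=\mathcal R/\mathcal N .
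\]
In $G$ we have $Wt_cW^{-1}=t_{W(c)}$ for every word $W$.
Thus the braid relations hold in $G$, and $1\to\mathcal A\to G\to\Gamma_g\to 1$ is a central extension.

\subsection{Relators in mapping class groups}\label{relators} \

We refer to \cite{FM} for the following relations.
Let $d$ and $e$ be the boundary curves of a regular neighborhood of $A_1\cup A_2\cup A_3$.
They are nonseparating, and each of them meets $A_4$ once.
The \emph{chain relations} in $\Gamma_g^1$ are $(t_1t_2t_3)^4=t_dt_e$ and $(t_1t_2\cdots t_{2g})^{4g+2}=t_\delta$.
They give the relators
\[
C_3=(t_1t_2t_3)^4t_e^{-1}t_d^{-1},\qquad C_{2g}=(t_1t_2\cdots t_{2g})^{4g+2}.
\]
We also use the positive relators
\[
H=(t_1t_2\cdots t_{2g}t_{2g+1}^2t_{2g}\cdots t_2t_1)^2,\qquad E=H^2 .
\]
A four-holed sphere in $\Sigma_g$ with essential boundary curves $\delta_1,\ldots,\delta_4$ carries \emph{lantern relators}
\[
L=t_\alpha t_\beta t_\gamma t_{\delta_4}^{-1}t_{\delta_3}^{-1}t_{\delta_2}^{-1}t_{\delta_1}^{-1},
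\]
in which the interior curves $\alpha,\beta,\gamma$ may be permuted cyclically.

\begin{defn}
A lantern relator is \emph{standard} if $\delta_1,\ldots,\delta_4,\beta,\gamma$ are nonseparating.
\end{defn}

Every essential curve is the curve $\alpha$ of some standard lantern relator.
For a nonseparating curve this is well known, as $g\geq 3$.
For a separating curve $\alpha$, take on each side of $\alpha$ a pair of pants bounded by $\alpha$ and two nonseparating curves, which are parallel if that side has genus one.
The union of the two pairs of pants is the required four-holed sphere.

We now fix, for each essential curve $c$, a positive relator
\[
R_c=t_cN_c
\]
that begins with $t_c$.
If $c$ is nonseparating, let $R_c=H^\phi$ for some $\phi$ with $\phi(A_1)=c$.
For a standard lantern relator $L$, put $Z_L=N_{\delta_4}N_{\delta_3}N_{\delta_2}N_{\delta_1}E$ and
\begin{equation}\label{PL}
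P_L=t_{\delta_1}t_{\delta_2}t_{\delta_3}t_{\delta_4}Z_L,\qquad
P_L'=t_\alpha t_\beta t_\gamma Z_L .
\end{equation}
Both are positive relators, and $P_L'=LP_L$ in $\mathcal F$.
All curves in $P_L$ are nonseparating, and $P_L\sim R_{\delta_1}R_{\delta_2}R_{\delta_3}R_{\delta_4}E$ by \eqref{central}.
If $c$ is separating, let $R_c=P_L'$ for some standard $L$ with $\alpha=c$.

\subsection{Multiplicative invariants of positive relators} \

\begin{lem}\label{lem:extend}
Suppose that $u$ assigns a real number $u(P)\geq 0$ to each positive relator $P$, so that
\begin{enumerate}
\item[(a)] $u(P)=u(P')$ if $P\sim P'$,
\item[(b)] $u(PP')=u(P)u(P')$,
\item[(c)] $u(R_c)\neq 0$ for every $c$.
\end{enumerate}
Then $u$ is induced by a homomorphism $\mathcal A\to\R_{>0}$.
\end{lem}
\begin{proof}
Let $W$ be a word that represents a relator.
Replacing each letter $t_c^{-1}$ of $W$ with $N_c$ gives a positive relator $W^+$.
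Define
\[
\bar u(W)=u(W^+)\Big/\prod u(R_c),
\]
where the product runs over the letters $t_c^{-1}$ of $W$.
Inserting $t_ct_c^{-1}$ or $t_c^{-1}t_c$ into $W$ inserts $t_cN_c$ or $N_ct_c$ into $W^+$.
By \eqref{central}, this multiplies $u(W^+)$ by $u(R_c)$, so $\bar u$ is well defined on $\mathcal R$.
It is multiplicative and $\bar u(1)=1$, so it never vanishes.

Let $c=t_a(b)$.
By (a), we have $\bar u(Ut_at_bV)=\bar u(Ut_ct_aV)$ for all words $U,V$ for which these are relators.
Taking $V=t_a^{-1}t_c^{-1}U^{-1}$ shows that $\bar u$ is trivial on $\mathcal N$.
\end{proof}

\begin{lem}\label{lem:dim}
We have $\dim(\mathcal A\otimes\Q)\leq [g/2]+2$.
\end{lem}
\begin{proof}
The central extension gives an exact sequence $H_2(\Gamma_g;\Z)\to\mathcal A\to H_1(G;\Z)$.
The group $H_2(\Gamma_g;\Z)$ has rank one for $g\geq 3$ (see \cite{Ha,KS}).
The group $H_1(G;\Z)$ is generated by one element for each $\Gamma_g$-orbit of essential curves, and there are $[g/2]+1$ orbits.
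\end{proof}

\section{Lefschetz fibrations}
\subsection{Basics on Lefschetz fibrations} \

We use \cite{GS} as a general reference.
A positive relator $P$ determines a relatively minimal genus-$g$ Lefschetz fibration $X_P\to S^2$, and every such fibration arises in this way.
The isomorphism class does not change under $\sim$ or under $P\mapsto P^\phi$, and $X_{PP'}$ is a fiber sum of $X_P$ and $X_{P'}$.
We denote a regular fiber by $F$.

The complement of a neighborhood of $F$ has fundamental group $\pi_1(\Sigma_g)$ modulo the vanishing cycles, and this group surjects onto $\pi_1(X_P)$.
Both groups are trivial if $A_1,\ldots,A_{2g}$ are among the vanishing cycles.
If $P$ is the image of a positive factorization of $t_\delta$ in $\Gamma_g^1$, then the fibration has a $(-1)$-section.

Let $n(P)$ be the length of $P$, and let $\sigma(P)=\sigma(X_P)$.
We write $\chi(P)$ and $K^2(P)$ for the invariants $\chi_f$ and $K_f^2$, which are integers.
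Since $e(X_P)=4-4g+n(P)$, we have
\begin{equation}\label{numerics}
\chi=\frac{\sigma+n}{4},\qquad K^2=12\chi-n,\qquad M:=K^2-\chi=\frac{11\sigma+7n}{4}.
\end{equation}

\subsection{Signatures of Lefschetz fibrations} \

By Novikov additivity, Lemma~\ref{lem:extend} applies to $u=2^\sigma$.
So $\sigma$ extends to a homomorphism $\mathcal A\to\Z$.
The length $n$ extends as the exponent sum, and $\chi$, $K^2$ and $M$ extend by \eqref{numerics}.
The value of $\sigma$ on a relator is the change of signature under the corresponding substitution, which was computed by Endo and Nagami.

\begin{prop}[\cite{EN}]\label{EN}
We have $\sigma(C_3)=-6$, and $\sigma(L)=1$ for every lantern relator $L$.
\end{prop}

A hyperelliptic fibration with $n$ singular fibers, all irreducible, has signature $-\frac{g+1}{2g+1}n$ (see \cite{Ma,En}).
This applies to $C_{2g}$ and $E$, and we obtain the following values.
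\begin{equation}\label{table}
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|cccc}
 & n & \chi & K^2 & M\\ \hline
L & -1 & 0 & 1 & 1\\
C_3 & 10 & 1 & 2 & 1\\
C_{2g} & 8g^2+4g & g^2 & 4g^2-4g & 3g^2-4g\\
E & 16g+8 & 2g & 8g-8 & 6g-8
\end{array}
\end{equation}

\subsection{Donaldson invariants}\label{Donaldson} \

This subsection collects the results from gauge theory that are used in Section~\ref{sec:bound}.
Here all $4$-manifolds are closed, oriented and simply connected, with $b^+>1$ odd.
We follow the conventions of Kronheimer and Mrowka \cite{KM}.
The invariant $D_X^w$ is a linear function on polynomials in $H_2(X)$ and the point class $x$, and the Donaldson series is
\[
\D_X^w(h)=D_X^w\big((1+x/2)e^h\big).
\]
We omit $w$ when $w=0$.
Homology orientations affect only an overall sign, which will not matter.

The invariants are rational numbers whose denominators do not depend on $X$:
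\begin{equation}\label{integral}
4^{i+j+1}D_X(h^ix^j)\in\Z\qquad\text{for all } h\in H_2(X;\Z).
\end{equation}
This is a consequence of their definition \cite[Section 2]{KM}.
One blows up once, takes $w$ dual to the exceptional sphere, and inserts the class of that sphere as an extra factor.
The invariant is then a signed count of the points of a moduli space cut down by representatives of $i+j+1$ classes $\mu(\cdot)$.
Each $4\mu(\cdot)$ is an integral class, being a slant product of $-p_1$ of the universal bundle.

\begin{thm}[{\cite[Theorems 1.7 and 8.1]{KM}}]\label{KM}
If $X$ contains an embedded surface of genus $2$ and square $2$, then $X$ has simple type.
If $X$ has simple type, there are finitely many basic classes $\kappa\in H^2(X;\Z)$ and rational numbers $a_\kappa$ such that
\[
\D_X^w(h)=e^{h\cdot h/2}\sum_\kappa(-1)^{(w^2+\kappa\cdot w)/2}a_\kappa\, e^{\kappa\cdot h}
\]
for all $w$.
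Moreover, $|\kappa\cdot F|\leq 2g-2$ for every homologically nontrivial embedded surface $F$ of genus $g\geq 1$ and square $0$.
\end{thm}

\begin{defn}
For $X$ of simple type and $F$ as in Theorem~\ref{KM}, we put
\[
\tau(X,F)=\Big|\sum_{\kappa\cdot F=2g-2}a_\kappa\Big| .
\]
This is the absolute value of the coefficient of $e^{(2g-2)t}$ in $\D_X(tF)$.
\end{defn}

The next statement is Corollary 13 of \cite{Mu}, summed over all classes that take the value $2g-2$ on the surface.

\begin{thm}[Mu\~noz \cite{Mu}]\label{Munoz}
For $i=1,2$, let $F_i\subset X_i$ be a surface of genus $g\geq 2$ and square $0$ whose class is nonzero modulo $2$.
Let $(X,F)$ be a sum of $X_1$ and $X_2$ along these surfaces.
If $X_1$, $X_2$ and $X$ have simple type, then
\[
\tau(X,F)=2^{7g-9}\,\tau(X_1,F_1)\,\tau(X_2,F_2).
\]
\end{thm}

\begin{thm}[Fintushel--Stern {\cite[Sections 1 and 5]{FS1}}]\label{FS} \
\begin{enumerate}
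\item[(a)] The elliptic surface $E(m)$, $m\geq 2$, with elliptic fiber $T$, has Donaldson series $e^{h\cdot h/2}\sinh^{m-2}(T\cdot h)$.
\item[(b)] Let $X'$ be the rational blowdown of $X$ along an embedded sphere $S$ of square $-4$.
Then $\D_{X'}(h)=\D_X(h)-\D_X^{S}(h)$ for every class $h$ supported in the complement of $S$.
\end{enumerate}
\end{thm}

\begin{prop}[Sivek {\cite[Proposition 3.2]{Si}}]\label{Sivek}
Let $X\to S^2$ be a Lefschetz fibration of genus $g\geq 2$ without reducible fibers, with canonical class $K_X$.
If a basic class $\kappa$ satisfies $\kappa\cdot F=2g-2$, then $K_X-\kappa$ is Poincar\'e dual to a multiple of $F$.
\end{prop}

\section{Lefschetz fibrations of prescribed slope admitting a $(-1)$-section}\label{sec:construction}
This section is devoted to the first theorem.

\begin{thmA}
Let $g\geq 3$ and let $r$ be a rational number with $2<r<4$.
There are infinitely many genus-$g$ Lefschetz fibrations $X\to S^2$ of slope $r$ with a $(-1)$-section and $\pi_1(X)=1$, whose total spaces are pairwise not homotopy equivalent.
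They are non-holomorphic if $r<4-4/g$.
\end{thmA}

We work in $\Gamma_g^1$.
We keep track of the chain and lantern relations that are used, since by \eqref{table} they determine the invariants.
All other steps use only the rule $Wt_cW^{-1}=t_{W(c)}$, and so remain valid in $G$.

For $2\leq j\leq 2g+1$, put $\eta_j=t_{j-1}\cdots t_2t_1t_1t_2\cdots t_{j-1}$.
By the braid relations, $\eta_j$ commutes with $t_1,\ldots,t_{j-2}$, the $\eta_j$ commute with each other, and $(t_1\cdots t_{j-1})^j=\eta_2\cdots\eta_j$.
Put
\[
\varphi=\eta_5\,t_4t_dt_3t_4,\qquad V=t_3t_e^{-1},\qquad T=t_dt_et_3^{-2}.
\]
The word $\varphi$ is positive.
Note that $t_1,t_3,t_d,t_e$ commute with each other.

\begin{lem}[cf.\ \cite{BKM,DKP,BMV}]\label{lem:phi}
For every $m\geq 0$ we have $\varphi=(V^{-m}\varphi V^m)\,T^m$, both in $\Gamma_g^1$ and in $G$.
\end{lem}
\begin{proof}
If two curves $a$ and $b$ meet once, then $t_at_b(a)=b$.
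Hence $t_4t_dt_3t_4=t_4t_3t_dt_4$ exchanges $A_3$ and $d$.
On a neighborhood of $A_1\cup\cdots\cup A_4$, the class $(t_1t_2t_3t_4)^5=t_dt_e\eta_5$ is the hyperelliptic involution up to a half twist along the boundary, so it exchanges $d$ and $e$.
Therefore $\eta_5(d)=e$, while $\eta_5(A_3)=A_3$.
It follows that $\varphi(A_3)=e$ and $\varphi(d)=A_3$.

This gives $\varphi^{-1}V\varphi=t_dt_3^{-1}$, and so $T^m=\varphi^{-1}V^m\varphi V^{-m}$.
Thus $V^m\varphi V^{-m}=\varphi T^m$.
Conjugating by $V^{-m}$, which commutes with $T$, proves the lemma.
\end{proof}

\begin{lem}\label{lem:T}
Let $l$ and $k$ be integers with $0\leq k\leq 2l$.
Then $T^{l+k}$ equals a positive word $T_{l,k}$ in $\Gamma_g^1$.
In $G$ we have $T_{l,k}=C_3^{\,l}L^kT^{l+k}$ for a lantern relator $L$.
\end{lem}
\begin{proof}
Put $\rho=t_1t_3$ and
\[
B=t_{\rho(A_2)}t_{\rho^2(A_2)}t_{\rho^3(A_2)}t_{\rho^4(A_2)} .
\]
The braid relations give $(t_1t_2t_3)^4=(\rho t_2)^4=B\rho^4$.
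Hence one use of the chain relation $C_3$ gives
\[
B=t_dt_et_1^{-4}t_3^{-4}.
\]
Next, cut the two-holed torus bounded by $d$ and $e$ along $A_1$.
We get a four-holed sphere with boundary curves $d,e,A_1,A_1$, in which $A_3$ is an interior curve.
It carries a lantern relation $t_yt_zt_3=t_dt_et_1^2$, where one of $y,z$ is nonseparating and the other bounds a one-holed torus.
Hence one use of this relation gives
\[
t_yt_z=t_dt_et_1^2t_3^{-1}.
\]
Comparing the exponents of the commuting twists $t_d,t_e,t_1,t_3$, we find that
\[
T_{l,k}:=B^l\,(t_yt_z)^k\,t_1^{4l-2k}\,t_3^{2l-k}=(t_dt_e)^{l+k}t_3^{-2(l+k)}=T^{l+k}.
\]
The word $T_{l,k}$ is positive because $k\leq 2l$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
The chain relation gives $t_\delta=(\eta_2\eta_3\cdots\eta_{2g+1})^2$.
We reorder the commuting factors and replace one copy of $\eta_2\eta_3\eta_4=(t_1t_2t_3)^4$ with $t_dt_e$.
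The result is
\[
t_\delta=\eta_2\eta_3\eta_4\cdot\eta_5\cdot\eta_6\cdot t_dt_e\cdot\eta_5\cdot Z,\qquad
Z=\eta_6(\eta_7\cdots\eta_{2g+1})^2 .
\]
The letters of $\varphi$ occur in this word in the right order.
Namely, take the first $\eta_5$, a letter $t_4$ of the following $\eta_6$, the letter $t_d$, and the last two letters $t_3t_4$ of the second $\eta_5$.
By elementary transformations, move all the other letters that precede $Z$ to the left, leaving the chosen letters unchanged.
We obtain $t_\delta=Y\varphi Z$ with $Y$ positive.

Let $0\leq k\leq 2l$ and $\psi=V^{-(l+k)}$.
By Lemmas~\ref{lem:phi} and~\ref{lem:T},
\[
W_{l,k}=Y\cdot\varphi^{\psi}\cdot T_{l,k}\cdot Z
\]
is a positive factorization of $t_\delta$, and all its curves are essential in $\Sigma_g$.
It defines a genus-$g$ Lefschetz fibration with a $(-1)$-section.
The total space is simply connected, since $Z$ contains $t_1,\ldots,t_{2g}$.

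In $\mathcal A$ we have $W_{l,k}=C_{2g}\,C_3^{\,l-1}L^k$.
By \eqref{table},
\[
\chi(W_{l,k})=g^2-1+l,\qquad K^2(W_{l,k})=4g^2-4g-2+2l+k,
\]
so the slope is
\[
2+\frac{2g(g-2)+k}{g^2-1+l}.
\]
Now let $N$ be a positive integer with $rN\in\Z$, and put
\[
l=N-g^2+1,\qquad k=(r-2)N-2g(g-2).
\]
Since $0<r-2<2$, we have $0\leq k\leq 2l$ for all large $N$, and the slope is then $r$.
The Euler characteristic of the total space is $4-4g+(12-r)N$, so different values of $N$ give different homotopy types.
If $r<4-4/g$, the fibrations are non-holomorphic by \cite{Xi}.
\end{proof}

\begin{rem}
Blowing down the section gives Lefschetz pencils of genus $g$ on simply-connected $4$-manifolds.
The fibration defined by $W_{l,k}$ has exactly $k$ reducible fibers.
In particular, slopes arbitrarily close to $2$ occur with irreducible fibers only.
\end{rem}

\section{A lower bound for the slope}\label{sec:bound}
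We turn to the second theorem.

\begin{thmB}
Every relatively minimal Lefschetz fibration $f:X\to S^2$ of genus $g\geq 2$ with $n>0$ critical points satisfies $K_f^2\geq\chi_f+1$.
In particular, $\lambda_f>1$.
\end{thmB}

We first single out fibrations to which the results of Section~\ref{Donaldson} apply.

\begin{defn}
A positive relator $P$ is \emph{admissible} if $P\sim P'E^\phi$ for some $\phi\in\Gamma_g$ and some positive relator $P'$, possibly empty.
\end{defn}

By \eqref{central}, the product of an admissible relator with any positive relator is admissible.
The relators $P_L$ and $P_L'$ of \eqref{PL} are admissible.

\begin{lem}\label{lem:admissible}
If $P$ is admissible, then $X_P$ is simply connected, $b^+(X_P)>1$ is odd, $X_P$ has simple type, and the class of $F$ is primitive.
\end{lem}
\begin{proof}
We may assume that $P=P'HH$.
The curves $A_1,\ldots,A_{2g}$ are vanishing cycles, so both $X_P$ and the complement of $F$ are simply connected.
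In particular, a meridian of $F$ bounds in the complement of $F$.
This yields a class whose intersection number with $F$ is $1$, so $F$ is primitive.

The rest is a standard construction (cf.\ \cite[Section 8]{KM} and \cite[Section 4]{Si}).
Let $\ell\subset S^2$ be a circle through the base point that encloses exactly the critical values and vanishing paths of the first copy of $H$.
The fibration is trivial over $\ell$, so $A_2\times\ell$ is a torus of square $0$.
The thimbles of a letter $t_1$ in each of the two copies of $H$ form a sphere of square $-2$, which meets this torus once.
Smoothing the union of the sphere and two parallel copies of the torus gives a surface of genus $2$ and square $2$.
The same construction with $(A_4,A_5)$ in place of $(A_1,A_2)$ gives a second such surface, disjoint from the first.
Hence $b^+\geq 2$, and $b^+$ is odd because $X_P$ is symplectic and simply connected.
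By Theorem~\ref{KM}, $X_P$ has simple type.
\end{proof}

For an admissible relator $P$ we write $\tau(P)=\tau(X_P,F)$.

\begin{lem}\label{lem:denominator}
There is a positive integer $q$, depending only on $g$, such that $q\,\tau(P)\in\Z$ for every admissible $P$.
\end{lem}
\begin{proof}
Let $X=X_P$.
By Theorem~\ref{KM}, $\D_X(tF)=\sum_{|j|\leq 2g-2}b_je^{jt}$ with $|b_{2g-2}|=\tau(P)$.
Let
\[
p(s)=\prod_{j=-(2g-2)}^{2g-3}(s-j).
\]
Applying $p(d/dt)$ to $\D_X(tF)$ and setting $t=0$, we get
\[
(4g-4)!\,b_{2g-2}=D_X\big((1+x/2)\,p(F)\big).
\]
The polynomial $p$ has integer coefficients and degree $4g-4$.
By \eqref{integral}, we may take $q=2\cdot 4^{4g-2}(4g-4)!$.
\end{proof}

\begin{lem}\label{lem:E}
We have $\tau(E^\phi)=2^{1-g}$ for every $\phi\in\Gamma_g$.
\end{lem}
\begin{proof}
We may take $\phi=1$.
The manifold $X_E$ is the desingularized double cover of $\mathbb{CP}^1\times\mathbb{CP}^1$ branched along $2g+2$ lines of one ruling and $4$ lines of the other.
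One projection gives the genus-$g$ fibration, and the other exhibits $X_E$ as the elliptic surface $E(g+1)$ (see \cite{GS,FS2}).
The two fibers have intersection number $2$.
By Theorem~\ref{FS}(a), $\D_{X_E}(tF)=\sinh^{g-1}(2t)$, in which $e^{(2g-2)t}$ has coefficient $2^{1-g}$.
\end{proof}

\begin{lem}\label{lem:lantern}
For every standard lantern relator $L$ we have $\tau(P_L')=2\tau(P_L)$.
\end{lem}
\begin{proof}
Let $X=X_{P_L}$ and $X'=X_{P_L'}$.
The four-holed sphere of $L$ and the thimbles of $t_{\delta_1},\ldots,t_{\delta_4}$ form an embedded sphere $S\subset X$ of square $-4$.
By Endo and Gurtas \cite{EG}, $X'$ is the rational blowdown of $X$ along $S$.
The surgery takes place over a disk in the base, so a regular fiber $F$ outside this disk is a fiber of both fibrations and is disjoint from $S$.

Since $\delta_1,\ldots,\delta_4$ are disjoint, their critical points can be brought into a single fiber, of which $S$ is then a component.
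So $S$ is symplectic, and the adjunction formula gives $K_X\cdot S=2$.
The fibration on $X$ defined by $P_L$ has no reducible fibers.
By Proposition~\ref{Sivek}, every basic class $\kappa$ of $X$ with $\kappa\cdot F=2g-2$ therefore satisfies $\kappa\cdot S=K_X\cdot S=2$.

By Theorems~\ref{KM} and~\ref{FS}(b),
\[
\D_{X'}(tF)=\sum_\kappa\Big(1-(-1)^{(\kappa\cdot S-4)/2}\Big)a_\kappa\,e^{(\kappa\cdot F)t}.
\]
The factor in parentheses equals $2$ whenever $\kappa\cdot F=2g-2$.
\end{proof}

We can now compute $\tau$ for all admissible relators.
The answer is the one predicted by Witten's formula.

\begin{prop}\label{prop:tau}
If $P$ is admissible, then
\[
\tau(P)=2^{M(P)-7g+9}=2^{\,2+c_1^2(X_P)-\chi_h(X_P)} .
\]
\end{prop}
\begin{proof}
The two exponents agree by the definition of $M$.
For admissible $P$, put
\[
u_0(P)=2^{7g-9-M(P)}\,\tau(P).
\]
We must show that $u_0=1$.
By Lemma~\ref{lem:admissible}, Theorem~\ref{Munoz} and the additivity of $M$, we have $u_0(PP')=u_0(P)u_0(P')$ for admissible $P$ and $P'$.
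By Lemma~\ref{lem:E} and \eqref{table}, we have $u_0(E^\phi)=1$.

For an arbitrary positive relator $P$, define $u(P)=u_0(PE)$.
This agrees with $u_0(P)$ when $P$ is admissible, and it is invariant under $\sim$.
It is multiplicative, because \eqref{central} gives
\[
u(P)u(P')=u_0(PEP'E)=u_0(PP'E)\,u_0(E)=u(PP').
\]
If $c$ is nonseparating, then $R_c=H^\phi$ and $u(R_c)^2=u(E^\phi)=1$, so $u(R_c)=1$.
It follows that $u(P_L)=1$ for every standard lantern relator $L$.
Since $M(P_L')=M(P_L)+1$, Lemma~\ref{lem:lantern} gives $u(P_L')=1$.
In particular, $u(R_c)=1$ also for separating $c$.
By Lemma~\ref{lem:extend}, $u$ is induced by a homomorphism $u:\mathcal A\to\R_{>0}$.
This homomorphism is trivial on $E$ and on every standard lantern relator $L=P_L'P_L^{-1}$.

Choose standard lantern relators $L_0,L_1,\ldots,L_{[g/2]}$ such that the curve $\alpha$ of $L_0$ is nonseparating and, for $h\geq 1$, the curve $\alpha$ of $L_h$ bounds a subsurface of genus $h$.
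We claim that $E,L_0,\ldots,L_{[g/2]}$ are linearly independent in $\mathcal A\otimes\Q$.
Consider a linear relation among them.
The homomorphism $\chi$ vanishes on each $L_h$ but not on $E$, so $E$ does not occur in the relation.
For $1\leq h\leq[g/2]$, the exponent sum of the separating twists of genus $h$ is a homomorphism on $\mathcal A$ that equals $1$ on $L_h$ and $0$ on the other $L_{h'}$.
So $L_h$ does not occur.
Finally, $n(L_0)=-1$, which proves the claim.

By Lemma~\ref{lem:dim}, these $[g/2]+2$ elements form a basis of $\mathcal A\otimes\Q$.
Hence $\log u$ vanishes identically.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Suppose that $g\geq 3$, and let $P$ be any positive relator.
For every $N\geq 1$ the relator $P^NE$ is admissible, and $M(P^NE)=N\,M(P)+6g-8$.
By Proposition~\ref{prop:tau} and Lemma~\ref{lem:denominator},
\[
q\cdot 2^{N M(P)+1-g}\in\Z\qquad\text{for all }N\geq 1 .
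\]
Since $q$ does not depend on $N$, we conclude that
\begin{equation}\label{nonneg}
M(P)\geq 0\qquad\text{for every positive relator }P .
\end{equation}

To make the inequality strict we use an inverse lantern substitution, as in \cite{Mo,CK}.
Let $P$ be the monodromy of $f$.
By Smith \cite{Sm1}, some vanishing cycle is nonseparating, so $P\sim t_cU$ with $c$ nonseparating and $U$ positive.
Let $\alpha,\beta,\gamma,\delta_1,\ldots,\delta_4$ be the curves of $L_0$, all of which are nonseparating.
Applying suitable mapping classes to $t_cU$, we get positive relators $t_\alpha U_\alpha$, $t_\beta U_\beta$ and $t_\gamma U_\gamma$, on each of which $M$ takes the value $M(P)$.
Then
\[
t_{\delta_1}t_{\delta_2}t_{\delta_3}t_{\delta_4}\,U_\gamma U_\beta U_\alpha
=L_0^{-1}\cdot t_\alpha t_\beta t_\gamma\,U_\gamma U_\beta U_\alpha
\]
is a positive relator on which $M$ takes the value $3M(P)-1$.
By \eqref{nonneg}, $3M(P)\geq 1$.
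As $M(P)$ is an integer, $M(P)\geq 1$, that is, $K_f^2\geq\chi_f+1$.
By \eqref{numerics}, this is the same as $11\sigma+7n\geq 4$ and as $11\chi_f\geq n+1$.
Hence $\chi_f>0$ and $\lambda_f>1$.

It remains to treat $g=2$.
If there are $n_0$ nonseparating and $n_1$ separating vanishing cycles, Matsumoto's signature formula \cite{Ma} gives $\chi_f=(n_0+2n_1)/10$ and $K_f^2=2\chi_f+n_1$.
Since $\chi_f$ is a positive integer, $K_f^2\geq\chi_f+1$.
\end{proof}

\begin{rem}
The exponent in Proposition~\ref{prop:tau} is exact, so the integrality of $\tau$ cannot give a coefficient of $\chi_f$ larger than $1$.
A proof that $K_f^2\geq 2\chi_f$, if this is true, would need a further idea.
\end{rem}

\begin{thebibliography}{99}

\bibitem{AC1} T. Altun\"oz and A. \c{C}engel, \emph{Constructing Lefschetz fibrations with arbitrary slope}, arXiv:2512.03714.

\bibitem{AC2} T. Altun\"oz and A. \c{C}engel, \emph{Low-slope Lefschetz fibrations with finitely presented fundamental groups}, arXiv:2611.28258.

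\bibitem{Au} D. Auroux, \emph{A stable classification of Lefschetz fibrations}, Geom. Topol. \textbf{9} (2005).

\bibitem{BKM} R. \.{I}. Baykur, M. Korkmaz and N. Monden, \emph{Sections of surface bundles and Lefschetz fibrations}, Trans. Amer. Math. Soc. \textbf{365} (2013).

\bibitem{BMV} R. \.{I}. Baykur, N. Monden and J. Van Horn-Morris, \emph{Positive factorizations of mapping classes}, Algebr. Geom. Topol. \textbf{17} (2017); arXiv:1412.0352.

\bibitem{BV} R. \.{I}. Baykur and J. Van Horn-Morris, \emph{Topological complexity of symplectic $4$-manifolds and Stein fillings}, J. Symplectic Geom. \textbf{14} (2016).

\bibitem{CK} A. \c{C}engel and M. Korkmaz, \emph{Low-slope Lefschetz fibrations}, arXiv:2012.07685.

\bibitem{CH} M. Cornalba and J. Harris, \emph{Divisor classes associated to families of stable varieties, with applications to the moduli space of curves}, Ann. Sci. \'Ecole Norm. Sup. \textbf{21} (1988).

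\bibitem{DKP} E. Dalyan, M. Korkmaz and M. Pamuk, \emph{Arbitrarily long factorizations in mapping class groups}, Int. Math. Res. Not. (2015).

\bibitem{En} H. Endo, \emph{Meyer's signature cocycle and hyperelliptic fibrations}, Math. Ann. \textbf{316} (2000).

\bibitem{EG} H. Endo and Y. Z. Gurtas, \emph{Lantern relations and rational blowdowns}, Proc. Amer. Math. Soc. \textbf{138} (2010); arXiv:0808.0386.

\bibitem{EN} H. Endo and S. Nagami, \emph{Signature of relations in mapping class groups and non-holomorphic Lefschetz fibrations}, Trans. Amer. Math. Soc. \textbf{357} (2005).

\bibitem{FM} B. Farb and D. Margalit, \emph{A primer on mapping class groups}, Princeton Univ. Press, 2012.

\bibitem{FL} P. M. N. Feehan and T. G. Leness, \emph{The $SO(3)$ monopole cobordism and superconformal simple type}, Adv. Math. (2019); arXiv:1408.5307.

\bibitem{FS1} R. Fintushel and R. J. Stern, \emph{Rational blowdowns of smooth $4$-manifolds}, J. Differential Geom. \textbf{46} (1997); numbering as in arXiv:alg-geom/9505018.

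\bibitem{FS2} R. Fintushel and R. J. Stern, \emph{Families of simply connected $4$-manifolds with the same Seiberg--Witten invariants}, Topology \textbf{43} (2004).

\bibitem{GS} R. E. Gompf and A. I. Stipsicz, \emph{$4$-manifolds and Kirby calculus}, Grad. Stud. Math. \textbf{20}, Amer. Math. Soc., 1999.

\bibitem{HKM} N. Hamada, R. Kobayashi and N. Monden, \emph{Non-holomorphic Lefschetz fibrations with $(-1)$-sections}, arXiv:1609.02420.

\bibitem{Ha} J. Harer, \emph{The second homology group of the mapping class group of an orientable surface}, Invent. Math. \textbf{72} (1983).

\bibitem{KS} M. Korkmaz and A. I. Stipsicz, \emph{The second homology groups of mapping class groups of orientable surfaces}, Math. Proc. Cambridge Philos. Soc. \textbf{134} (2003).

\bibitem{KM} P. B. Kronheimer and T. S. Mrowka, \emph{Embedded surfaces and the structure of Donaldson's polynomial invariants}, J. Differential Geom. \textbf{41} (1995).

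\bibitem{MMP} M. Mari\~no, G. Moore and G. Peradze, \emph{Superconformal invariance and the geography of four-manifolds}, Comm. Math. Phys. \textbf{205} (1999).

\bibitem{Ma} Y. Matsumoto, \emph{Lefschetz fibrations of genus two---a topological approach}, in: Topology and Teichm\"uller spaces, World Scientific, 1996.

\bibitem{Mo} N. Monden, \emph{Lefschetz fibrations with small slope}, Pacific J. Math. \textbf{267} (2014); arXiv:1209.1268.

\bibitem{Mu} V. Mu\~noz, \emph{Gluing formulae for Donaldson invariants for connected sums along surfaces}, Asian J. Math. \textbf{1} (1997); numbering as in arXiv:dg-ga/9702002.

\bibitem{Si} S. Sivek, \emph{Donaldson invariants of symplectic manifolds}, Int. Math. Res. Not. (2015); numbering as in arXiv:1301.0377.

\bibitem{Sm1} I. Smith, \emph{Lefschetz fibrations and the Hodge bundle}, Geom. Topol. \textbf{3} (1999).

\bibitem{Sm2} I. Smith, \emph{Geometric monodromy and the hyperbolic disc}, Q. J. Math. \textbf{52} (2001).

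\bibitem{St1} A. I. Stipsicz, \emph{On the number of vanishing cycles in Lefschetz fibrations}, Math. Res. Lett. \textbf{6} (1999).

\bibitem{St2} A. I. Stipsicz, \emph{Indecomposability of certain Lefschetz fibrations}, Proc. Amer. Math. Soc. \textbf{129} (2001).

\bibitem{Wi} E. Witten, \emph{Monopoles and four-manifolds}, Math. Res. Lett. \textbf{1} (1994).

\bibitem{Xi} G. Xiao, \emph{Fibered algebraic surfaces with low slope}, Math. Ann. \textbf{276} (1987).

\end{thebibliography}

\end{document}
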